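# Exact holon-spinon spectral function of a one dimensional Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one holon, one spinon part of the photoemission spectrum of the half filled $tJ$ chain at $J=2t$ is obtained in closed form at all momenta and frequencies. It is a rigorous lower bound on the full spectral function, and it diverges with an explicit amplitude along the whole holon band. The thermodynamic limit is taken without any assumption on the tails of the Bethe root distribution. At finite magnetization, the momentum dependent exponent of the main holon branch is derived from the wave function, together with its amplitude.

---

Photoemission in cuprate chains resolves separate holon and spinon features, joined by a broad continuum [1]. To interpret such data one needs intensities as well as dispersions. Sorella and Parola [2] used conformal field theory to predict an edge singularity $(\omega-\epsilon_h)^{2X(p)-1}$, with $X=1/4$ in the Mott insulator and a momentum dependent $X$ at finite magnetization. Nonlinear Luttinger liquid theory has since extended these predictions and related edge amplitudes to finite size matrix elements [3], but it describes only the neighborhood of an edge. Analytic line shapes are known in the weak coupling continuum limit [4] and for inverse square interactions [5]. For short range lattice insulators at finite coupling, the weights have been found numerically: by Monte Carlo [6], by diagonalization in the single spinon sector [7], or from finite determinants [8].

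In this Letter we calculate the holon-spinon weight exactly in the supersymmetric $tJ$ chain studied in Ref. [2]. The result is the photoemission analogue of the two spinon structure factor of the Heisenberg chain [9]. The Bethe ansatz derivation of the latter [10] assumes that the outermost roots do not contribute. Here the corresponding statement is proved.

On a ring of even length $L$ without double occupancy, we consider
$$
H=-\sum_{j,s}(c^\dagger_{js}c_{j+1,s}+{\rm h.c.})+2\sum_j\left({\bf S}_j\cdot{\bf S}_{j+1}-\tfrac14n_jn_{j+1}\right).
$$
Let $\Psi_0$ be the lowest half filled state with $M$ down spins, and $m=1/2-M/L$ its magnetization. The hole spectral function is
$$
A(p,\omega)=\sum_n\zeta_n\,\delta(\omega-E_n+E_0),\qquad \zeta_n=|\langle n|c_{p\downarrow}|\Psi_0\rangle|^2. \tag{1}
$$
Define
$$
a_n(x)=\frac{n/2\pi}{x^2+n^2/4},\qquad \rho(x)=\frac1{2\cosh\pi x},\qquad g=a_1*\rho .
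$$
At $m=0$, a holon of rapidity $w$ and a spinon of rapidity $\theta$ have the known momenta and energies [11]
$$
k=-2\pi\!\int_0^w\! g,\quad \epsilon_h=2-2\pi g(w),\qquad Q=\arctan\sinh\pi\theta,\quad \epsilon_s=\frac{\pi}{\cosh\pi\theta}. \tag{2}
$$
Our main result is that these states contribute
$$
A_{hs}(p,\omega)=4\sin^2\frac p2\iint dw\,d\theta\;Z(\theta-w)\,\delta(p-k-Q)\,\delta(\omega-\epsilon_h-\epsilon_s), \tag{3}
$$
$$
Z(u)=\frac1{\sqrt{8\cosh\pi u}}\;\exp\int_{|u|}^\infty\frac{\pi t\,dt}{\cosh\pi t}. \tag{4}
$$
Precisely, let $L\to\infty$ with lattice momenta tending to $p$, where $0<|p|<\pi$. The terms of (1) with $(w,\theta)$ in any bounded rectangle converge weakly to the corresponding part of (3). Consequently every weak limit of $A(p,\cdot)$ satisfies $A\ge A_{hs}$.

For fixed $0<m<1/2$ and $0<p<\pi(1-2m)$, we also show that the state on the main holon branch has weight
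$$
\zeta_p=L^{-2X(p)}\,[\mathcal A(p)+o(1)]. \tag{5}
$$
The exponent and amplitude are given in Eqs. (27) and (28), and $\mathcal A>0$ except possibly at isolated momenta.

We begin with an exact reduction, valid at any $m$, of the hole problem to a spin chain with a static defect. It builds on the appearance of the nested rapidity as an inhomogeneity in the Bethe equations [11], and parallels the treatment of an impurity in a free Fermi gas [12]. Add a spin $a$ to the ring. With $P$ the permutation and $R_{ab}(u)=(u+iP_{ab})/(u+i)$, define
$$
\tau(\lambda)={\rm tr}_0\,R_{0L}(\lambda-\tfrac i2)\cdots R_{01}(\lambda-\tfrac i2)\,R_{0a}(\lambda-\tfrac i2-w).
$$
Let $\Phi$ be a normalized Bethe eigenvector of $\tau$ with real roots $\mu_1<\dots<\mu_M$, and let $\lambda_1<\dots<\lambda_M$ be the roots of $\Psi_0$. A bar denotes the primitive vanishing at $-\infty$. The counting functions are
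$$
\xi(x)=\tfrac12+L\bar a_1(x)-\sum_j\bar a_2(x-\lambda_j),\qquad
\eta(x)=\tfrac12+L\bar a_1(x)+\bar a_1(x-w)-\sum_j\bar a_2(x-\mu_j). \tag{6}
$$
The Bethe equations read $\xi(\lambda_j)=j+mL$ [13] and $\eta(\mu_j)\in\mathbb Z$. Put
$$
\kappa(w)=2\pi\sum_j[\bar a_1(\lambda_j)-\bar a_1(\mu_j)],\qquad \omega=2+2\pi\sum_j[a_1(\lambda_j)-a_1(\mu_j)]. \tag{7}
$$
Let $T$ translate the $L$ spins, with $T\Psi_0=e^{iK_0}\Psi_0$, and write $R=R_{a1}(w)$. Then $\tau(i/2)=R^{-1}T$ has eigenvalue $e^{i(K_0+\kappa)}$ on $\Phi$. The operator
$$
H_a=i\tau'\tau^{-1}\big|_{i/2}=\sum_{j=1}^{L-1}(P_{j,j+1}-1)+R^{-1}(P_{L1}-1)R+\frac{P_{a1}-1}{1+w^2}
$$
has eigenvalue $E_0+\omega-2$.

Suppose that $\kappa$ equals a lattice momentum $p$. The vectors $\Phi_x=(e^{-i(K_0+p)}T)^{x-1}\Phi$ are then periodic in $x$ and obey $\Phi_{x+1}=R_{ax}(w)\Phi_x$. Define the amplitude for a hole at $x$ by
$$
\psi_x=\langle s_{ax}|\Phi_x\rangle,\qquad \langle s|=\langle\uparrow\downarrow|-\langle\downarrow\uparrow| .
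$$
In the basis $c_{xs_x}|s_1\dots s_L\rangle$ one has $H=2+\sum_j(P_{j,j+1}-1)$, where $P$ also moves the hole.

To check that $\psi$ is an eigenvector, take $x=1$. The singlet identity $\langle s_{a1}|(P_{ay}+P_{1y})=\langle s_{a1}|$ gives
$$
\langle s_{a1}|P_{1y}R=\langle s_{a1}|\Big(P_{1y}-\frac i{w+i}\Big),\qquad \langle s_{a1}|R^{-1}=\frac{w+i}{w-i}\langle s_{a1}| .
$$
The two hopping terms in $(H\psi)_1$ are $\langle s_{a1}|P_{12}R\,\Phi\rangle$ and $\langle s_{a1}|R^{-1}P_{L1}\Phi\rangle$. Therefore
$$
\langle s_{a1}|H_a\Phi\rangle-[(H-2)\psi]_1=\Big(\frac i{w+i}-\frac i{w-i}-\frac2{1+w^2}\Big)\psi_1=0,
$$
and $H\psi=(E_0+\omega)\psi$.

Now differentiate the eigenvalue equation of $R^{-1}T$ with respect to $w$. Projecting on any Bethe vector $\tilde\Phi$ with the same $w$ and $\kappa$ gives
$$
L^{-1}\langle\tilde\psi|\psi\rangle=\langle\tilde\Phi|(1-P_{a1})|\Phi\rangle=-(1+w^2)\,\kappa'\,\langle\tilde\Phi|\Phi\rangle .
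$$
If instead $\tilde w\ne w$, the two eigenvalue equations give $\langle\tilde\Phi|(\tilde R^{-1}R-1)|\Phi\rangle=0$, and this operator is a nonzero multiple of $1-P_{a1}$. Different solutions thus yield orthogonal hole states.

Finally, $|\!\downarrow\rangle_x\langle s_{ax}|=\langle\uparrow_a|(1-P_{ax})$ and $1-P_{ax}=i(w+i)(R_{ax}-1)$. Hence
$$
\langle\Psi_0|c^\dagger_{x\downarrow}|\psi\rangle=i(w+i)(e^{-ip}-1)\,e^{-ip(x-1)}\langle\Psi_0\uparrow_a|\Phi\rangle ,
$$
and the exact weight is
$$
\zeta=\frac{4\sin^2(p/2)}{|\kappa'(w)|}\,W,\qquad W=|\langle\Psi_0\uparrow_a|\Phi\rangle|^2. \tag{8}
$$

Up to a phase, the $\uparrow_a$ component of the unnormalized vector $\Phi$ is the off shell Bethe vector of the clean chain with roots $\mu_j$. The Slavnov and Gaudin-Korepin formulas [14] therefore give
$$
W=\mathcal P\,\frac{(\det\mathsf M)^2}{\det N\det\tilde N}\prod_l\frac{\sin^2\pi\xi(\mu_l)}{\pi^2},\qquad
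\mathcal P=\prod_{j,l}\frac{|\mu_l-\lambda_j-i|^2}{|\lambda_l-\lambda_j-i|\,|\mu_l-\mu_j-i|}, \tag{9}
$$
$$
\mathsf M_{jl}=\pi a_2(\mu_l-\lambda_j)\Big[\frac1{\mu_l-\lambda_j}+\cot\pi\xi(\mu_l)\Big],\qquad N_{jl}=\xi'(\lambda_j)\delta_{jl}+a_2(\lambda_j-\lambda_l).
$$
A tilde on a matrix or operator replaces $(\xi,\lambda)$ by $(\eta,\mu)$. Since $a_2=a_1*a_1$, we have $N=D+V^\dagger V$. Here $D={\rm diag}\,\xi'(\lambda_j)$, and $V$ has columns $v(\lambda_j)$, with $v(y)=a_1(\cdot-y)\in L^2(\mathbb R)$. Setting $\mathcal K=VD^{-1}V^\dagger$,
$$
\det N=\det D\,\det(1+\mathcal K),\qquad DN^{-1}V^\dagger=V^\dagger(1+\mathcal K)^{-1}. \tag{10}
$$

As in Refs. [10,15], we compare $\mathsf M$ with a Cauchy matrix $C_{jl}=1/\sigma(\mu_l-\lambda_j)$. We take $\sigma(x)=\pi^{-1}\sinh\pi x$ for $m=0$ and $\sigma(x)=x$ for $m>0$. Define
$$
B(x)=\prod_j\frac{\sigma(x-\lambda_j)}{\sigma(x-\mu_j)},\qquad Y=B\,\frac{\sin\pi\eta}{\sin\pi\xi}.
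$$
The residues $\alpha_l$ of $B$ at $\mu_l$ and $\beta_j$ of $1/B$ at $\lambda_j$ satisfy
$$
|\alpha_l|=\frac{|Y(\mu_l)\sin\pi\xi(\mu_l)|}{\pi\eta'(\mu_l)},\qquad |\beta_j|=\frac{|\sin\pi\eta(\lambda_j)|}{\pi\xi'(\lambda_j)|Y(\lambda_j)|}. \tag{11}
$$
Cauchy's formula gives $|\det C|^{-2}=\prod_j|\alpha_j\beta_j|$ and $|(C^{-1})_{lj}|=|\alpha_l\beta_jC_{jl}|$. Thus
$$
W=\mathcal P\,\frac{(\det\mathsf M/\det C)^2}{\det(1+\mathcal K)\det(1+\tilde{\mathcal K})}\prod_jr_j\left|\frac{Y(\lambda_j)}{Y(\mu_j)}\right|,\qquad r_j=\left|\frac{\sin\pi\xi(\mu_j)}{\sin\pi\eta(\lambda_j)}\right|. \tag{12}
$$
If some $\mu_j=\lambda_j$, these expressions are understood as limits.

We now set $m=0$ and locate all the roots, including the outermost ones. All estimates are for large $L$, uniformly for bounded $w$ and $\theta$. The function $\xi$ runs from $1/2$ to $M+1/2$, and $\eta$ from $1/2$ to $M+3/2$. Call such a function regular if it takes each integer value between its limits once, with positive slope, and takes no other integer value. A regular $\eta$ has one integer point which is not a root, say $\eta(\theta)=h$. This is the spinon.

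Let ${\rm saw}\,y=y-\lfloor y\rfloor-\frac12$. For regular functions, the sums in (6) equal $a_2*\lfloor\xi\rfloor$ and $a_2*\lfloor\eta\rfloor-\bar a_2(x-\theta)$. The convolution inverse of $1+a_2$ is $1-g$, so (6) is equivalent to
$$
\xi=\xi_0+g*{\rm saw}\,\xi,\qquad \eta=\xi_0+f+g*{\rm saw}\,\eta, \tag{13}
$$
where $\xi_0=\frac12+L\bar\rho$ and $f(x)=\bar\rho(x-w)+\bar g(x-\theta)$. Related equations and interlacing bounds appear in Ref. [16].

The kernel $g$ is positive, even and unimodal, with $\int g=1/2$ and $g(0)=\pi^{-1}\ln2$. Therefore
$$
|g*\varphi|\le\tfrac14,\qquad |g'*\varphi|\le\pi^{-1}\ln2\qquad\text{whenever }|\varphi|\le\tfrac12 . \tag{14}
$$
Put $n=L\rho$, and define $\Lambda=\pi^{-1}\ln L+O(1)$ by $L\bar\rho(-\Lambda)=1/5$. By (14), $\xi$ and $\eta$ stay at least $0.04$ away from the integers for $|x|\ge\Lambda$. For $|x|\le\Lambda$ their derivatives lie between $n/2$ and $2n$, because $n(\Lambda)\to\pi/5>2\pi^{-1}\ln2$. So regularity implies the bounds (14), and those bounds imply regularity. Along a continuous family of Bethe solutions, regularity is therefore both open and closed.

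The ground state roots are the endpoint of a solution which is continuous in the XXZ anisotropy $\cos\gamma\in[0,1]$ [13]. In rapidities rescaled by $\gamma$, the argument above applies along this path with $g$ replaced by a nonnegative, even, unimodal kernel. Its Fourier transform,
$$
\frac{\sinh[(\pi/\gamma-2)t/2]}{2\cosh(t/2)\sinh[(\pi/\gamma-1)t/2]},
$$
lies between $0$ and that of $g$, so (14) still holds. At $\gamma=\pi/2$ one has $\xi=\xi_0$. Hence the true ground state is regular.

To construct $\eta$ for given $h$, start from $|\varphi|\le\frac12$ and a trial $\theta$, and form $\eta=\xi_0+f+g*\varphi$. Map $(\varphi,\theta)$ to $({\rm saw}\,\eta,\eta^{-1}(h))$. This map is weak-$*$ continuous, and $\eta^{-1}(h)=\xi_0^{-1}(h)+O(1/L)$. The Schauder-Tychonoff theorem gives a fixed point. The Jacobian of the Bethe equations is $\tilde N>0$, so this regular solution continues smoothly over any bounded range of $w$.

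Next we show that $\delta=\eta-\xi-f$ is small everywhere. Put
$$
\chi={\rm saw}(\xi+f)-{\rm saw}\,\xi,\qquad I=\lfloor\eta\rfloor-\lfloor\xi+f\rfloor .
$$
Equation (13) gives $\delta=a_2*(\chi-I)$. Since the floor function is monotone, $I\delta\ge0$ pointwise. In the norm $\|\varphi\|_*^2=\langle\varphi,a_2*\varphi\rangle$ it follows that
$$
\|\chi-I\|_*^2=\langle\chi-I,\delta\rangle\le\langle\chi,\delta\rangle\le\|\chi\|_*\,\|\chi-I\|_* . \tag{15}
$$
On $|x|<\Lambda-d$, one integration by parts bounds each sawtooth in $\chi$ by $O(e^{-\pi d})$ in the Sobolev space $H^{-1}$. This uses the bounded primitive of ${\rm saw}$ and $\xi''=O(n)$. On $|x|>\Lambda-d$, $f$ is within $O(1/|x|)$ of an integer, so $\chi\to0$ in $L^2$ there at fixed $d$. Hence $\|\chi\|_*\to0$. By (15), $\delta\to0$ in every $H^r$.

Write $F=\eta-\xi$, $F_\theta=F-1_{x\ge\theta}$ and $f_\theta=f-1_{x\ge\theta}$. Let $n_j=n(\lambda_j)\asymp\min(j,M+1-j)$ and $\varepsilon_j=(1+|\lambda_j|)^{-1}+\|\delta\|_{C^2}$. By dominated convergence,
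$$
\sum_j\varepsilon_j\,n_j^{-1-c}\to0\qquad\text{for every }c>0. \tag{16}
$$
Since $\eta(\lambda_j)-\eta(\mu_j)=F_\theta(\lambda_j)$, Taylor's formula gives
$$
\lambda_j-\mu_j=\frac{F_\theta(\lambda_j)}{\xi'(\lambda_j)}+O\Big(\frac{\varepsilon_j}{n_j^2}\Big),\qquad
\lambda_{j+1}-\lambda_j=\frac1{\xi'(\lambda_j)}+O\Big(\frac1{n_j^2}\Big), \tag{17}
$$
and $\eta'(\mu_j)-\xi'(\lambda_j)=O(\varepsilon_j)$.

Let $\Delta(x)=\#\{\mu_j\le x\}-\#\{\lambda_j\le x\}$, so that $\sum_j[\varphi(\lambda_j)-\varphi(\mu_j)]=\int\varphi'\Delta$. By (16) and (17), this equals $\int_{-\Lambda}^\Lambda\varphi'F_\theta+o(1)\|\varphi'\|_{C^1}$. Hence
$$
\Delta\to f_\theta\quad\text{in }H^{-2}. \tag{18}
$$
Applied to (7), this yields $\kappa\to k+Q$ and $\omega\to\epsilon_h+\epsilon_s$.

The same estimates give $\|\mathcal K-\tilde{\mathcal K}\|_1=O(\sum_j\varepsilon_jn_j^{-2})\to0$ in trace norm. Both operators are positive, so
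$$
\det(1+\tilde{\mathcal K})/\det(1+\mathcal K)\to1. \tag{19}
$$

We also need $\kappa'$. Differentiating the Bethe equations gives $\sum_l\tilde N_{jl}\,\partial_w\mu_l=a_1(\mu_j-w)$. Because $\rho+a_2*\rho=a_1$, the vector $\rho(\mu_j-w)/\eta'(\mu_j)$ solves this system up to a residual $\tilde V^\dagger e$, where $e\to0$ in $L^2$ is a Riemann sum error. By (10), the residual changes $\kappa'$ by $O(\|e\|)$. Thus
$$
\kappa'(w)\to-2\pi g(w). \tag{20}
$$

To control $Y$ and $\det\mathsf M$ we use a contour formula. Let $\gamma_\pm$ run from $-\Lambda$ to $\Lambda$ along the upper and lower halves of a rectangle of small fixed height. Inside it ${\rm Re}\,\xi'\ge n/4$, so $\sin\pi\xi$ has only real zeros. If $\varphi$ is analytic there except for a simple real pole at $x$, the residue theorem gives
$$
\sum_j\frac{\varphi(\lambda_j)}{\xi'(\lambda_j)}+\pi\cot\pi\xi(x)\,{\rm Res}_x\varphi-{\rm P}\!\!\int_{-\Lambda}^{\Lambda}\!\varphi=\sum_\pm\int_{\gamma_\pm}\frac{\varphi(z)\,dz}{e^{\mp2\pi i\xi(z)}-1}. \tag{21}
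$$
The factor multiplying $\varphi$ on the right is $O(e^{-cn({\rm Re}\,z)})$. The same formula holds for $\eta$. We take $x$ between the extreme roots, which stay a fixed distance from $\pm\Lambda$, and use $e^{-\pi|x-y|}\le n(y)/n(x)$.

First choose $\varphi(y)=\xi'(y)\,\pi\coth\pi(x-y)$. Integrate by parts, both on $\gamma_\pm$ and in the missing integral over $|y|>\Lambda$. The boundary terms cancel, since $\arg(1-e^{2\pi i\xi})=\pi\,{\rm saw}\,\xi$. The remaining integrals contain $\sinh^{-2}\pi(x-y)$ and are $O(n(x)^{-2})$. Subtracting the formula for $\eta$ gives
$$
(\ln|Y|)'(x)=\pi\coth\pi(x-\theta)-{\rm P}\!\!\int F'(y)\,\pi\coth\pi(x-y)\,dy+O(n^{-2}).
$$
With $b(x)=\pi\coth\pi x-1/x$, this becomes
$$
\Big(\ln\Big|\frac{Y}{x-\theta}\Big|\Big)'=-{\rm P}\!\!\int\frac{f'(y)\,dy}{x-y}-b'*f_\theta+o_{H^2}(1)+O(n^{-2}). \tag{22}
$$
The right side is bounded in $L^2$. In particular, $|Y(x)/Y(y)|\lesssim e^{|x-y|}\,|x-\theta|/|y-\theta|$.

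Next choose $\varphi(y)=v(y)/\sigma(\mu_l-y)$. Then
$$
e_l=\sum_j\frac{v(\lambda_j)C_{jl}}{\xi'(\lambda_j)}-\pi\cot\pi\xi(\mu_l)\,v(\mu_l)-{\rm P}\!\!\int_{\mathbb R}\frac{v(y)\,dy}{\sigma(\mu_l-y)}
$$
has norm $O(1/n_l)$. Fourier transformation shows that $1/\sigma+a_2*(1/\sigma)=\pi a_2(x)/x$. Hence $ND^{-1}C=\mathsf M+V^\dagger E$, where $E$ has columns $e_l$. By (10),
$$
\frac{\det\mathsf M}{\det C}=\det(1+\mathcal K)\,\det\!\big[1-EC^{-1}V^\dagger(1+\mathcal K)^{-1}\big]. \tag{23}
$$
From (11) and the bound on $Y$,
$$
|(C^{-1})_{lj}|\lesssim\frac{\varepsilon_l}{n_l}\,\frac{|\sin\pi\eta(\lambda_j)|}{n_j}\,e^{-2|\mu_l-\lambda_j|}\Big(\frac1{|\lambda_j-\mu_l|}+\frac1{|\lambda_j-\theta|}\Big).
$$
Since $\sin\pi\eta$ vanishes at $\mu_l$ and at $\theta$,
$$
\sum_j|(C^{-1})_{lj}|\lesssim\frac{\varepsilon_l}{n_l}\big[\ln(2+n_l)+e^{-2|\mu_l|}\ln L\big]\lesssim\varepsilon_l\,n_l^{-1/2}.
$$
Therefore $\|EC^{-1}V^\dagger\|_1\lesssim\sum_l\varepsilon_ln_l^{-3/2}\to0$. Together with (19) and (23), this proves that the ratio of determinants in (12) tends to one.

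Only explicit products remain. Let $f_0=f(\theta)\in(0,1)$. Write
$$
r_j=\frac{{\rm sinc}\,F_\theta(\mu_j)}{{\rm sinc}\,F_\theta(\lambda_j)}\;\frac{\xi(\lambda_j)-\xi(\mu_j)}{\eta(\lambda_j)-\eta(\mu_j)},\qquad {\rm sinc}\,y=\frac{\sin\pi y}{\pi y}.
$$
Then $\ln r_j=-[\pi F_\theta\cot(\pi F)\,F'/\xi'](\lambda_j)+O(\varepsilon_j/n_j^2)$, and so
$$
\sum_j\ln r_j\to-\int_0^{f_0}\!\pi y\cot\pi y\,dy-\int_{f_0}^1\!\pi(y-1)\cot\pi y\,dy=-\ln(2\sin\pi f_0). \tag{24}
$$

Consider now $\prod_j|(\lambda_j-\theta)/(\mu_j-\theta)|$. The $\ell$ pairs nearest to $\theta$ on each side contribute, as $L\to\infty$,
$$
\prod_{j=1}^\ell\frac{(j-f_0)(j-1+f_0)}{j^2}=\frac{\sin\pi f_0}{\pi\ell}\,[1+O(1/\ell)].
$$
By (17), the logarithm of the remaining factors is $\int_{|x-\theta|>r}f_\theta\,dx/(x-\theta)+O(1/\ell)+o(1)$, where $r=\ell/n(\theta)$. The smooth part of $Y$ is summed using (18) and (22). Finally, $\ln\mathcal P=\iint\Omega(x-y)\Delta(x)\Delta(y)$, with $\Omega(x)=(1-x^2)/(1+x^2)^2$.

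Let $L\to\infty$ and then $\ell\to\infty$. The factor $\sin\pi f_0$ cancels against (24), leaving
$$
\ln[2\pi n(\theta)W]\to\lim_{r\to0}\Big[-\ln r+\!\int_{|x-\theta|>r}\!\!f_\theta(x)\Big(\frac1{x-\theta}-{\rm P}\!\!\int\frac{f'(y)\,dy}{x-y}\Big)dx\Big]+\langle f_\theta,(\Omega-b')*f_\theta\rangle .
$$
Integration by parts turns the bracket into $\iint f'(x)f'(y)\ln|x-y|-2\int f'(x)\ln|x-\theta|$. In it we insert $\ln|x|=\int_0^\infty(e^{-t}-\cos tx)\,dt/t$. For $t>0$ and $u=\theta-w$, the required Fourier transforms are
$$
\hat\Omega=\pi te^{-t},\qquad \widehat{b'}=\pi t\Big(\coth\frac t2-1\Big),\qquad t^2|\hat f_\theta|^2=\frac{1+e^{-t}-2e^{-t/2}\cos tu}{(1+e^{-t})^2}.
$$
Collecting terms,
$$
\ln[2\pi n(\theta)W]\to\int_0^\infty\frac{dt}t\Big[1-e^{-t}-\coth t+\Big(\frac1{2\sinh(t/2)}+\frac{\sinh(t/2)}{2\cosh^2(t/2)}\Big)\cos tu\Big]. \tag{25}
$$
The last term has $u$ derivative $-\pi u/\cosh\pi u$ and vanishes at infinity. The others together have derivative $-\frac\pi2\tanh\pi u$. Their value at $u=0$ follows from a Mellin transform:
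$$
\frac d{ds}\big[(2^s-1-2^{1-s})\zeta_R(s)\big]_{s=0}=\ln2\pi-\tfrac32\ln2,
$$
where $\zeta_R$ is Riemann's function. Thus $n(\theta)W\to Z(\theta-w)$.

By (20), each $h$ gives one solution of $\kappa(w)=p$ whenever the limiting equation $k+Q=p$ has a solution inside the chosen rectangle. The values of $\theta$ have density $n(\theta)$. The sum of the weights (8) is therefore a Riemann sum for (3), which proves the main result.

We turn to $m>0$, where the roots are bounded and the method of Ref. [15] can be applied to (12). Let $K$ be the operator with kernel $a_2(x-y)$ on $[-q,q]$. Fix $q$ and $\rho_q>0$ by $(1+K)\rho_q=a_1$ and $\int_{-q}^q\rho_q=1/2-m$. We use the theorem of Ref. [17] that $\xi(x)-\xi(0)=L\int_0^x\rho_q+O(1)$ in a complex neighborhood of $[-q,q]$.

The main holon branch is defined by $\eta(\mu_j)=\xi(\lambda_j)$. In the variables $y_j=\xi'(\lambda_j)(\lambda_j-\mu_j)$, these equations are a discretization of
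$$
(1+K)F=\bar a_1(x-w), \tag{26}
$$
with errors $O(1/L)$. Since $\|K\|_\infty<1$, they are solved by contraction, and $\eta-\xi=F+O(1/L)$. On the whole line, (26) reads $F=\bar\rho(x-w)+g*(F1_{|x|>q})$, which shows that $0<F<1$. With $F_\pm=F(\pm q)$ and unmarked integrals over $[-q,q]$, the result is
$$
p=2\pi\!\int\!\rho_q(x)\,\bar a_1(x-w)\,dx,\qquad 2X(p)=F_+^2+F_-^2, \tag{27}
$$
$$
\mathcal A(p)=\frac{4\sin^2(p/2)}{|dp/dw|}\left[\frac{\det(1+U)}{\det(1+K)}\right]^2\frac{e^{\Xi}}{[2q\rho_q(q)]^{2X}}\prod_\pm G(1+F_\pm)\,G(1-F_\pm). \tag{28}
$$
Here $G$ is the Barnes function and
$$
\Xi={\rm P}\!\!\iint\! F(x)\Big[\Omega(x-y)F(y)-\frac{F'(y)}{x-y}\Big]dx\,dy+\sum_\pm F_\pm\!\int\frac{F_\pm-F(x)}{q\mp x}\,dx-\int_{F_-}^{F_+}\!\pi y\cot\pi y\,dy .
$$
The operator $U$ acts on a narrow counterclockwise loop around $[-q,q]$, with kernel
$$
U(z,z')=-\frac{B_\infty(z)}{4\pi i}\sum_\pm\frac{1\pm i\cot\pi F(z')}{B_\infty(z'\pm i)\,(z'-z\pm i)},\qquad B_\infty(z)=\exp\int\frac{F(y)\,dy}{y-z}.
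$$

To derive (28), decompose $\mathsf M-C$ into partial fractions and use
$$
\sum_j\frac{(C^{-1})_{lj}}{z-\lambda_j}=\frac{\alpha_l}{B(z)(z-\mu_l)} .
$$
Write the sums over the residues $\alpha_l$ as loop integrals. Since $B\to B_\infty$ on the loop, $\det\mathsf M/\det C\to\det(1+U)$. Riemann sums give the limits of $\kappa'$ and of the two other determinants in (12). They also give those of $\mathcal P$ and $\prod_j r_j$, which are the first and last terms of $\Xi$.

For the factors $Y$ near an edge, use $\pi\prod_{j=1}^M|y-j|=|\sin\pi y|\,\Gamma(y)\Gamma(M+1-y)$ with $y=\xi-mL$ and $y=\eta-mL$. This expresses $Y$ as a ratio of Gamma functions times a function with bounded logarithmic derivative. The outer $\ell$ pairs then contribute
$$
\prod_{j=1}^\ell\frac{\Gamma(j)^2}{\Gamma(j+F_\pm)\Gamma(j-F_\pm)}\sim G(1+F_\pm)\,G(1-F_\pm)\,\ell^{-F_\pm^2}.
$$
For the other pairs, use (21) with the contour ending half a unit of the counting function beyond the extreme roots. At distance $d$ from the edges this gives
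$$
(\ln|Y|)'=-{\rm P}\!\!\int\frac{F'(y)\,dy}{x-y}-\sum_\pm\frac{F_\pm}{q\mp x}+O\Big(\frac1{Ld^2}\Big).
$$
Their logarithmic contribution is the integral of $F(\ln|Y|)'$ over $d>\ell/[L\rho_q(q)]$, up to $O(1/\ell)+o(1)$. The powers of $\ell$ cancel, and (5) follows.

It remains to see that $\mathcal A$ does not vanish identically. The determinant $\det(1+U)$ is analytic in $w$. By Cauchy's theorem, the prefactor $B_\infty(z)$ in $U$ may be replaced by $B_\infty(z)-1$. As $w\to+\infty$, $F\to0$, and the kernel reduces to $F(x)a_2(x-y)/F(y)$ on $[-q,q]$. The determinant then tends to $\det(1+K)>0$, so its zeros are isolated.

We conclude with the physical content of Eq. (3). For $0<p<\pi$, the holon line is reached as $\theta\to\infty$, with $w$ fixed by $k(w)=p-\pi/2$. There
$$
Z\simeq\tfrac12e^{\pi(w-\theta)/2},\qquad \omega-\epsilon_h\simeq2(\pi+v_h)\,e^{-\pi\theta},
$$
where the holon velocity $v_h=g'(w)/g(w)$ satisfies $|v_h|<\pi$. Hence
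$$
A_{hs}(p,\omega)\simeq\frac{\sin^2(p/2)\;e^{\pi w/2}}{\pi^2g(w)\sqrt{2(\pi+v_h)}}\;\frac1{\sqrt{\omega-\epsilon_h}}. \tag{29}
$$
The full spectral function therefore diverges at least as strongly as predicted in Ref. [2], on both the main and the shadow band. At $p=\pi/2$ the coefficient is $[(2\pi)^{3/2}\ln2]^{-1}$. The weight factorizes into holon and spinon parts near this edge, as was assumed for the Hubbard chain in Ref. [7], but not at finite $\theta-w$. At $w=0$, $Z(\theta)\,d\theta$ is also the exact one spinon content of the state obtained by inserting a spin into the Heisenberg ground state [18].

The total weight at each $p$ is $1/2$. As $p\to0$ one has $w\simeq1/(2p)$ and $2\pi g(w)\simeq2p^2$, so the fraction carried by $A_{hs}$ tends to $\int Z\,du$. A trapezoidal estimate by hand gives about $0.83$. As $p\to\pi$ the fraction tends to zero, which supports the attribution in Ref. [6] of the extra weight at $p>\pi/2$ to states with more spinons. Those states are not evaluated here, so (29) is a lower bound on the full edge amplitude. At $m>0$, passing from (5) to the edge of $A(p,\omega)$ still requires the sum over soft spin excitations of Ref. [3]. Equations (3) and (28) contain no adjustable parameter and can serve as absolute references for numerical and experimental line shapes.

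---

[1] C. Kim et al., Phys. Rev. Lett. **77**, 4054 (1996); B. J. Kim et al., Nat. Phys. **2**, 397 (2006).

[2] S. Sorella and A. Parola, Phys. Rev. Lett. **76**, 4604 (1996); Phys. Rev. B **57**, 6444 (1998).

[3] A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012); A. Shashi, M. Panfil, J.-S. Caux and A. Imambekov, arXiv:1010.2268; N. Kitanine et al., arXiv:1206.2630.

[4] F. H. L. Essler and A. M. Tsvelik, Phys. Rev. B **65**, 115117 (2002).

[5] Y. Kato, Phys. Rev. Lett. **81**, 5402 (1998).

[6] M. Brunner, F. F. Assaad and A. Muramatsu, arXiv:cond-mat/9904150.

[7] V. Lante and A. Parola, arXiv:0909.2077.

[8] Y. Gao and J. Wu, arXiv:2603.24453; the determinant formulas are due to A. Hutsalyuk et al., arXiv:1607.04978.

[9] A. H. Bougourzi, M. Couture and M. Kacir, Phys. Rev. B **54**, R12669 (1996); M. Karbach et al., Phys. Rev. B **55**, 12510 (1997).

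[10] N. Kitanine and G. Kulkarni, arXiv:1903.09058.

[11] B. Sutherland, Phys. Rev. B **12**, 3795 (1975); P.-A. Bares, G. Blatter and M. Ogata, Phys. Rev. B **44**, 130 (1991).

[12] D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990); H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993); O. Gamayun, A. G. Pronko and M. B. Zvonarev, Nucl. Phys. B **892**, 83 (2015); G. Orso, arXiv:2604.12475.

[13] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).

[14] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982). Our normalization is that of Ref. [10].

[15] N. A. Slavnov, Theor. Math. Phys. **82**, 273 (1990); N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, arXiv:0903.2916.

[16] C. Destri and H. J. de Vega, Nucl. Phys. B **438**, 413 (1995); H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, Commun. Math. Phys. **395**, 1383 (2022).

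[17] K. K. Kozlowski, arXiv:1508.05741.

[18] J. C. Talstra and S. P. Strong, arXiv:cond-mat/9704001; T. Kulka et al., arXiv:2303.02276.
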